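\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand\NatNos{\mathbb N}
\newcommand\Udisk{\mathbb U}
\newcommand\err{\mathcal E}
\newcommand\Ree{\mathrm{Re}}
\newcommand\expfpp{\exp\Bigg(\sum_{p \le y} \frac{|f(p)|}p\Bigg)}

\title[Mean values of multiplicative functions: a short proof]{Mean values of multiplicative functions: a short proof of a bound of Singha Roy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N37; Secondary 11A25, 11N64}
\keywords{multiplicative function, mean values, smooth numbers, hyperbola method}

\begin{document}

\begin{abstract}
We give a short real-variable proof of Singha Roy's uniform bound for the partial sums of a multiplicative function with a prescribed complex average at the primes. The Landau--Selberg--Delange method is replaced by a first-order differential equation, and the only results quoted are the prime number theorem and Mertens' estimates. The argument also deletes one term from the bound and widens its range. The resulting inequality contains both Singha Roy's theorem and an earlier theorem of Pollack and Singha Roy.
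\end{abstract}

\maketitle

\section{Introduction}

If a multiplicative function has average $\varrho$ at the primes, one expects its mean value up to $x$ to be at most about $(\log x)^{\Ree(\varrho)-1}$. Hal\'asz's theorem \cite{halasz68} covers every multiplicative function bounded by $1$, but it does not always reach this exponent. The Landau--Selberg--Delange method (see \cite[Chapter II.5]{tenenbaum15}, and \cite{BT21, GK19} for versions under other hypotheses) does reach it, by complex analysis. In problems about residue classes there is a further demand: the function changes with $x$, and its average is visible only at primes beyond a threshold $y$, so the estimate has to be uniform.

Pollack and Singha Roy \cite[Theorem 1.1]{PSR} proved a uniform bound with $|\varrho|$ in the exponent. In order to study the sum-of-divisors function to varying moduli, Singha Roy \cite[Theorem 1.1]{SR} then obtained the exponent $\Ree(\varrho)$, at the price of an additional term. The purpose of this note is to give a simpler proof of the latter theorem.

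To state it, let $\Udisk$ be the closed complex unit disk and $\pi$ the prime counting function. We call an integer \textsf{$z$-smooth} when all its prime factors are at most $z$, and we let $\Psi(x,z)$ count the $z$-smooth integers in $[1,x]$.

\begin{thm}[Singha Roy]\label{thm:SR}
Suppose that $M \ge 1$, $1<z<x$ and $e^{11/2} \le y \le z^{1/(18\log\log z)^2}$, and that $\err\colon \mathbb R^+ \to \mathbb R^+$ decreases to $0$. If $\varrho \in \Udisk$ and the multiplicative function $f\colon \NatNos \to \Udisk$ satisfy
\begin{equation}\label{eq:SRhyp}
\sum_{y<p\le Y} f(p) = \varrho(\pi(Y)-\pi(y)) + O(MY\err(y)) \qquad (Y \ge y),
\end{equation}
then, with a constant depending only on the one in \eqref{eq:SRhyp},
\begin{multline}\label{eq:SRbound}
\sum_{n\le x} f(n) \ll \frac{|\varrho|x}{\log z}\left(\frac{\log z}{\log y}\right)^{\Ree(\varrho)} \expfpp\\
+ \frac{x(\log y)^{1+|\varrho|}}{(\log z)^{2-\Ree(\varrho)}} \expfpp + \Psi(x,z) + Mx(\log x)^2\left(\err(y)+\frac1y\right).
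\end{multline}
\end{thm}

Our argument gives the following stronger statement, from which the second term of \eqref{eq:SRbound} is absent.

\begin{thm}\label{thm:main}
Suppose that $2 \le y \le z \le x$ and $\delta \ge 1/y$. If $\varrho \in \Udisk$ and the multiplicative function $f\colon \NatNos \to \Udisk$ satisfy
\[
\Bigg|\sum_{y<p\le Y} (f(p)-\varrho)\Bigg| \le \delta Y \qquad (y \le Y \le x),
\]
then, with an absolute implied constant,
\[
\sum_{n\le x} f(n) \ll \frac{|\varrho|x}{\log z}\left(\frac{\log z}{\log y}\right)^{\Ree(\varrho)} \expfpp + \Psi(x,z) + \delta x(\log x)^{3/2}.
\]
\end{thm}

When $y \le z$, Theorem \ref{thm:SR} follows on taking $\delta = AM\err(y)+1/y$, where $A$ is the constant in \eqref{eq:SRhyp}. The hypotheses of Theorem \ref{thm:SR} allow $y>z$ only if $|\log\log z|<1/18$. In that case the second term of \eqref{eq:SRbound} is $\gg x$, and there is nothing to prove.

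Theorem \ref{thm:main} also contains \cite[Theorem 1.1]{PSR}. That result is \eqref{eq:SRbound} for $4<y\le z^{1/2}$, without the second term but with the larger factor $(\log x/\log y)^{|\varrho|}$ in place of $(\log z/\log y)^{\Ree(\varrho)}$. As Singha Roy points out, the second term is what keeps Theorem \ref{thm:SR} from containing it. The theorems of \cite{SR} on the sum of divisors need further work on character sums, and we do not reprove them here.

The proof of Theorem \ref{thm:SR} in \cite{SR} has two parts. First, the integers are sorted by their number of prime factors above $y$, and the values of $f$ at those primes are replaced by $\varrho$ one at a time. The resulting sum of $\varrho^{\Omega(n)}$ is then evaluated by continuing its Dirichlet series and appealing to the uniform Landau--Selberg--Delange theorem of Chang and Martin \cite[Theorem A.13]{CM20}. We need neither part. If $G$ is the summatory function of the part of $f$ supported on large primes, one application of the identity $\log = 1*\Lambda$ shows that $I(x)=\int_1^x G(t)t^{-2}\,dt$ nearly satisfies
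\[
(x\log x)\, I'(x) = \varrho I(x).
\]
An exact solution has $I(x)=c(\log x)^{\varrho}$ and $G(x)=c\varrho x(\log x)^{\varrho-1}$, which accounts for both the factor $|\varrho|$ and the exponent $\Ree(\varrho)$.

Several ideas are borrowed. The separation of small and large primes in Section \ref{sec:reduction} follows \cite{PSR, SR}. Passing from $\log=1*\Lambda$ to an integral or differential equation is the method of Wirsing \cite{wirsing61, wirsing67} and of Levin and Fa\u{\i}nle\u{\i}b \cite{LF67}; see \cite{RSS} for a recent development for nonnegative functions. Our preliminary bound \eqref{eq:crude} is obtained in the manner of Halberstam and Richert \cite{HR79}. The closest earlier argument that we know is that of Granville and Koukoulopoulos \cite[\S4]{GK19} for functions of average $0$. They split the same convolution at $x^{\epsilon}$, apply the bound being proved to the terms with small primes, and absorb that contribution. For a nonzero average they use complex integration. Our contribution is to combine their absorption argument with the integrating factor $(\log x)^{-\varrho}$, using a splitting point that makes the error integrable uniformly in $y$ and $\varrho$.

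\subsection*{Notation and conventions:}
The letter $p$ is reserved for primes, $\Lambda$ is von Mangoldt's function, and $P^+(n)$ is the greatest prime factor of $n$, with $P^+(1)=1$. Multiplicative functions take the value $1$ at $1$. From now on, all implied constants are absolute. For $t\ge2$ we use Mertens' estimates \cite[Theorem 2.7]{MV07} in the form
\begin{equation}\label{eq:Mertens}
\sum_{p\le t}\frac{\log p}{p} \ll \log t, \qquad \prod_{p\le t}\left(1-\frac1p\right)^{-1} \asymp \log t,
\end{equation}
and the prime number theorem \cite[Theorem 6.9]{MV07} in the form
\begin{equation}\label{eq:PNT}
\theta(t) \coloneqq \sum_{p\le t}\log p = t + O\left(\frac{t}{(\log t)^5}\right).
\end{equation}
Some form of the prime number theorem has to enter any proof. Indeed, Theorem \ref{thm:SR} for the M\"obius function, with $y=(\log x)^3$ and $z=x^{1/\log\log x}$, gives $\sum_{n\le x}\mu(n)=o(x)$.

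\section{Removing the small primes: Proof of Theorem \ref{thm:main}}\label{sec:reduction}

Let $g$ be the completely multiplicative function with $g(p)=0$ for $p\le y$ and $g(p)=f(p)$ for $p>y$. Factor each $n\le x$ as $mr$, where $m$ is $y$-smooth and $r$ has no prime factor up to $y$. Then $f(n)=f(m)g(r)$ unless $p^2\mid n$ for some $p>y$, which happens for $O(x/y)$ values of $n$. If $m>x/z$, then $r<z$ and so $n$ is $z$-smooth. Since $1/y\le\delta$, it follows that
\begin{equation}\label{eq:reduction}
\sum_{n\le x}f(n) = \sum_{\substack{m\le x/z\\ P^+(m)\le y}} f(m)\sum_{r\le x/m} g(r) + O\big(\Psi(x,z)+\delta x\big).
\end{equation}
The inner sum is the subject of the next lemma, whose proof occupies Section \ref{sec:lemma}.

\begin{lem}\label{lem:rough}
Let $2\le y\le X$, $\delta\ge1/y$ and $\varrho\in\Udisk$, and put $V\coloneqq\log X/\log y$. Suppose that $g\colon\NatNos\to\Udisk$ is completely multiplicative, vanishes at all primes $p\le y$, and satisfies
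\begin{equation}\label{eq:ghyp}
\Bigg|\sum_{y<p\le Y}(g(p)-\varrho)\Bigg|\le\delta Y\qquad(y\le Y\le X).
\end{equation}
Then
\[
\sum_{n\le X}g(n) \ll \frac{|\varrho|X}{\log X}\,V^{\Ree(\varrho)} + \delta XV^{3/2}.
\]
\end{lem}

We take $X=x/m\in[z,x]$. As $\Ree(\varrho)\le1$, the inner sum in \eqref{eq:reduction} is
\[
\ll \frac xm\left\{\frac{|\varrho|}{\log z}\left(\frac{\log z}{\log y}\right)^{\Ree(\varrho)} + \delta\left(\frac{\log x}{\log y}\right)^{3/2}\right\}.
\]
Moreover, by \eqref{eq:Mertens},
\[
\sum_{P^+(m)\le y}\frac{|f(m)|}m \le \prod_{p\le y}\left(1+\frac{|f(p)|}p+\frac1{p(p-1)}\right) \ll \expfpp \ll \log y.
\]
Using the exponential bound with the first term in braces, and $\log y$ with the second, we obtain Theorem \ref{thm:main}. \qed

\section{Proof of Lemma \ref{lem:rough}: a first-order differential equation}\label{sec:lemma}

\subsection{Setup}
In this section $x$ is a variable in $[y,X]$, and we always write $x=y^u$, so that $1\le u\le V$. Put $a\coloneqq\Ree(\varrho)\in[-1,1]$ and, for $t\ge1$,
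\[
G(t)\coloneqq\sum_{n\le t}g(n),\qquad I(t)\coloneqq\int_1^t\frac{G(s)}{s^2}\,ds=\sum_{n\le t}g(n)\left(\frac1n-\frac1t\right).
\]
Define the finite quantities
\[
B\coloneqq\sup_{y\le x\le X}\frac{|G(x)|\log x}{xu^a},\qquad K\coloneqq|\varrho|+\delta V^{3/2-a}\log X.
\]
We shall show that $B\ll K$; the lemma then follows on taking $x=X$. By the choice of $K$,
\begin{equation}\label{eq:K}
|\varrho|\le K\qquad\text{and}\qquad \delta u\log x\le Ku^{a-1/2},
\end{equation}
while \eqref{eq:Mertens} gives
\begin{equation}\label{eq:logsum}
|I(x)|\le\sum_{m\le x}\frac{|g(m)|}m\le\prod_{y<p\le x}\left(1-\frac1p\right)^{-1}\ll u.
\end{equation}

\subsection{A preliminary bound}
For $1\le t\le X$ we have
\[
\sum_{d\le t}g(d)\Lambda(d)=\varrho\sum_{y<p\le t}\log p+O(\delta t\log t).
\]
Here the primes $d$ are handled by \eqref{eq:ghyp} and partial summation. Higher prime powers contribute nothing unless $t>y^2$, and then at most $\sqrt t\log t\le\delta t\log t$. Now $g(n)\log n=\sum_{md=n}g(m)g(d)\Lambda(d)$. Summing over $d\le x/m$ first, and bounding the error by \eqref{eq:logsum} and \eqref{eq:K}, we get
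\begin{equation}\label{eq:T}
T(x)\coloneqq\sum_{n\le x}g(n)\log n=\varrho\sum_{\substack{mp\le x\\p>y}}g(m)\log p+O(Kxu^{a-1/2}).
\end{equation}
The last sum is at most $\sum_{m\le x}|g(m)|\theta(x/m)\ll xu$ in modulus, so $T(x)\ll Kxu$. Partial summation, together with $1\le\delta x\le Kx/\log y$, yields
\begin{equation}\label{eq:crude}
G(x)=1+\frac{T(x)}{\log x}+\int_y^x\frac{T(t)}{t(\log t)^2}\,dt\ll\frac{Kx}{\log y}.
\end{equation}

\subsection{The differential equation}
We claim that
\begin{equation}\label{eq:ODE}
\frac{G(x)\log x}{x}=\varrho I(x)+O\big((B+K)u^{a-1/2}\big)\qquad(4\le u\le V).
\end{equation}
Set $w\coloneqq y^{\sqrt u}=x^{1/\sqrt u}$, so that $y\le w\le\sqrt x$. By the definition of $B$,
\begin{equation}\label{eq:local}
\frac{|G(t)|}t\le\frac{4Bu^a}{\log x}=\frac{4Bu^{a-1/2}}{\log w}\qquad(\sqrt x\le t\le x).
\end{equation}
Split the sum in \eqref{eq:T} according to whether $p\le w$ or $p>w$:
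\[
\sum_{\substack{mp\le x\\p>y}}g(m)\log p=\sum_{y<p\le w}G(x/p)\log p+\sum_{m\le x/w}g(m)\big(\theta(x/m)-\theta(w)\big).
\]
The first sum on the right is $O(Bxu^{a-1/2})$, by \eqref{eq:local} and \eqref{eq:Mertens}. Since $\log w\gg\sqrt u$, the estimates \eqref{eq:PNT} and \eqref{eq:logsum} show that the second is
\[
\sum_{m\le x/w}g(m)\left(\frac xm-w\right)+O\left(\frac{xu}{(\log w)^5}\right)=xI(x/w)+O(xu^{-3/2}).
\]
By \eqref{eq:local} again, $I(x)-I(x/w)=\int_{x/w}^xG(t)t^{-2}\,dt\ll Bu^{a-1/2}$. As $|\varrho|u^{-3/2}\le Ku^{a-1/2}$, the relation \eqref{eq:T} becomes
\[
T(x)=\varrho xI(x)+O\big((B+K)xu^{a-1/2}\big).
\]
Finally, using $|G(t)|\le t$ for $t<\sqrt x$ and \eqref{eq:local} for the remaining $t$, we have
\[
G(x)\log x-T(x)=\int_1^x\frac{G(t)}t\,dt\ll\sqrt x+Bxu^{a-1/2}.
\]
Here $\sqrt x\le x/y\le\delta x\le Kxu^{a-1/2}$ by \eqref{eq:K}, and \eqref{eq:ODE} follows.

\subsection{Integrating the equation}
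The function $J(u)\coloneqq u^{-\varrho}I(y^u)$ is continuous and piecewise continuously differentiable. For $4\le u\le V$ and $y^u\notin\NatNos$, equation \eqref{eq:ODE} gives
\[
J'(u)=u^{-\varrho-1}\left(\frac{G(x)\log x}x-\varrho I(x)\right)\ll(B+K)u^{-3/2}.
\]
Let $U\ge4$ be a parameter, and suppose first that $U\le u\le V$. By \eqref{eq:logsum} we have $J(U)\ll U^{1-a}\le U^2$, so integration from $U$ to $u$ shows that $J(u)\ll U^2+(B+K)U^{-1/2}$. Returning to \eqref{eq:ODE} and recalling that $|\varrho|\le\min\{1,K\}$, we find that
\[
\frac{|G(x)|\log x}{xu^a}\ll|\varrho J(u)|+(B+K)u^{-1/2}\ll KU^2+BU^{-1/2}.
\]
If instead $u<U$, then the left hand side is $\ll Ku^{1-a}\le KU^2$ by \eqref{eq:crude}. Taking the supremum over $x\in[y,X]$, we conclude that
\[
B\le C\big(KU^2+BU^{-1/2}\big)
\]
for an absolute constant $C\ge1$, which in particular does not depend on $U$. The choice $U=4C^2$ gives $B\le16C^5K+B/2$. Hence $B\ll K$, which proves Lemma \ref{lem:rough}, and with it Theorems \ref{thm:main} and \ref{thm:SR}. \qed

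\begin{rmk}
The choice $\log w=\sqrt{\log x\log y}$ meets two requirements. The ratio $\log w/\log x=u^{-1/2}$ is integrable against $du/u$, so nothing is lost in the exponent $\Ree(\varrho)$; this integrability would fail for $w=x^{\epsilon}$. At the same time $\log w\gg\sqrt u$, so the error in the prime number theorem is a negative power of $u$, however small $y$ may be.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BT21}
R.~de la Bret\`eche and G.~Tenenbaum, \emph{Remarks on the Selberg--Delange method}, Acta Arith. \textbf{200} (2021), 349--369.

\bibitem{CM20}
B.~Chang and G.~Martin, \emph{The smallest invariant factor of the multiplicative group}, Int. J. Number Theory \textbf{16} (2020), 1377--1405.

\bibitem{GK19}
A.~Granville and D.~Koukoulopoulos, \emph{Beyond the LSD method for the partial sums of multiplicative functions}, Ramanujan J. \textbf{49} (2019), 287--319.

\bibitem{halasz68}
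G.~Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.

\bibitem{HR79}
H.~Halberstam and H.-E.~Richert, \emph{On a result of R.~R.~Hall}, J. Number Theory \textbf{11} (1979), 76--89.

\bibitem{LF67}
B.~V.~Levin and A.~S.~Fa\u{\i}nle\u{\i}b, \emph{Application of some integral equations to problems of number theory}, Russian Math. Surveys \textbf{22} (1967), no.~3, 119--204.

\bibitem{MV07}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge Studies in Advanced Mathematics, vol.~97, Cambridge University Press, 2007.

\bibitem{PSR}
P.~Pollack and A.~Singha Roy, \emph{Mean values of multiplicative functions and applications to residue-class distribution}, arXiv:2402.16266.

\bibitem{RSS}
O.~Ramar\'e, A.~Sedunova and R.~Sharma, \emph{A higher order Levin--Fa\u{\i}nle\u{\i}b theorem}, arXiv:2201.08076.

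\bibitem{SR}
A.~Singha Roy, \emph{Mean values of multiplicative functions and applications to the distribution of the sum of divisors}, arXiv:2311.04324.

\bibitem{tenenbaum15}
G.~Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, third ed., Graduate Studies in Mathematics, vol.~163, American Mathematical Society, 2015.

\bibitem{wirsing61}
E.~Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. \textbf{143} (1961), 75--102.

\bibitem{wirsing67}
E.~Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen. II}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 411--467.

\end{thebibliography}

\end{document}
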